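\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\R}{\mathbb R}
\newcommand{\Ee}{\mathbb E}
\newcommand{\var}{\mathrm{Var}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Rank}{\operatorname{Rank}}
\newcommand{\CP}{\operatorname{CP}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A Short Proof of the Coupling Property]{\bfseries A Short Proof of the
Coupling Property and the Liouville Theorem for Ornstein-Uhlenbeck Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A compound Poisson law of high intensity hardly changes when one more jump is
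added. Drawing this jump from the common part of the L\'evy measure and its
translate, we obtain a one-page proof, with explicit constants, of the theorem
of Schilling and Wang on the coupling property of L\'evy driven
Ornstein-Uhlenbeck processes. An appendix shows that their semisimplicity
assumption can be dropped and their rank assumption weakened.
\end{abstract}

\maketitle

\section{Main Results}\label{section1}

Let $(Z_t)_{t\ge0}$ be a L\'evy process in $\R^d$ with L\'evy measure $\nu$
and arbitrary drift and Gaussian part, and let $A\in\R^{n\times n}$,
$B\in\R^{n\times d}$. The equation $dX_t=AX_t\,dt+B\,dZ_t$, $X_0=x$, is solved
by the Ornstein-Uhlenbeck process
\begin{equation}\label{ou}
    X_t^x=e^{tA}x+\int_0^t e^{(t-s)A}B\,dZ_s .
\end{equation}
We write $P_t(x,\cdot)$ for the law of $X_t^x$, and $\|\sigma\|_{\var}$ for the
total mass of $|\sigma|$ if $\sigma$ is a signed measure. The process has the
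\emph{coupling property} if $\|P_t(x,\cdot)-P_t(y,\cdot)\|_{\var}\to0$ as
$t\to\infty$ for all $x,y$. It has the \emph{Liouville property} if the
constants are the only bounded Borel functions which are harmonic, that is,
satisfy $P_tf=f$ for all $t>0$.

For $\varepsilon>0$ let $\nu_\varepsilon$ be $\nu$ itself if $\nu$ is finite,
and the restriction of $\nu$ to $\{|z|\ge\varepsilon\}$ otherwise. By
$\mu\wedge\mu'$ we mean the largest measure below both $\mu$ and $\mu'$. The
\emph{overlap} of a finite measure $\mu$ on $\R^k$ with its translate by
$v\in\R^k$ is
\begin{equation}\label{overlap}
    J(\mu,v):=\big(\mu\wedge(\delta_v*\mu)\big)(\R^k)
    =\min_{D\text{ Borel}}\big[\mu(D)+\mu(D^c-v)\big];
\end{equation}
the minimum is attained at the negative set of a Hahn decomposition of
$\mu-\delta_v*\mu$.

Our aim is a short proof of the main theorem of Schilling and Wang
\cite[Theorem 1.1]{SW2}. We state it with the constants that the proof gives.

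\begin{theorem}\label{th1}
Suppose that $\Rank(B)=n$ and that, for some $\varepsilon,\delta>0$,
\begin{equation}\label{cond}
    \gamma:=\inf_{|z|\le\delta}J(\nu_\varepsilon,z)>0 .
\end{equation}
Suppose also that no eigenvalue of $A$ has positive real part, and that those
on the imaginary axis are semisimple. Put $\bar B:=B^\top(BB^\top)^{-1}$. Then
$K:=\sup_{s\ge0}\|\bar Be^{sA}\|$ is finite, and for all $x,y\in\R^n$ and $t>0$
$$
    \|P_t(x,\cdot)-P_t(y,\cdot)\|_{\var}
    \le\frac{2}{\sqrt{\gamma t}}\Big(1+\frac{K}{\delta}\,|x-y|\Big).
$$
In particular, with $C=2\gamma^{-1/2}\max\{1,K/\delta\}$,
\begin{equation}\label{bound}
    \|P_t(x,\cdot)-P_t(y,\cdot)\|_{\var}
    \le\frac{C(1+|x-y|)}{\sqrt t}\wedge2 .
\end{equation}
\end{theorem}

A bounded harmonic function satisfies
$|f(x)-f(y)|\le\|f\|_\infty\|P_t(x,\cdot)-P_t(y,\cdot)\|_{\var}$ for every $t$.
Letting $t\to\infty$ gives

\begin{corollary}
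In the setting of Theorem \ref{th1}, the process \eqref{ou} has both the
coupling property and the Liouville property.
\end{corollary}

Two methods have been used for \eqref{bound}. Schilling and Wang, building on
their work \cite{SW1} on L\'evy processes, condition on the jump times and
construct a Mineka coupling of the resulting weighted sums. They estimate the
coupling time by a time change, the reflection principle and the central limit
theorem, and then average over the jump times. The overlap measure also drives
the Markovian refined basic coupling for nonlinear equations, see \cite{LSW}.

The second method is the closest to ours. F.-Y.\ Wang \cite[Theorem 3.1]{W}
adds one random jump to the noise, lets this jump absorb the difference of the
starting points, and controls the change of law by the Mecke formula and a
second moment estimate. The shifted jump produces likelihood ratios
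$\rho_0(z-a)/\rho_0(z)$, where $\nu(dz)\ge\rho_0(z)\,dz$. To bound them he
assumes that $1/\rho_0$ is integrable on some ball, which is strictly stronger
than \eqref{cond}, cf.\ \cite[Proposition 1.5, Example 1.6]{SW2}. Both methods
are carried over to Banach spaces in \cite{WW}.

We borrow Wang's idea of an extra jump. The new point is to draw this jump from
the overlap measure. Its law is then dominated by the intensity both before and
after the shift, so that no densities appear. After pushing the jumps forward
to $\R^n$, the Mecke formula reduces to an index shift in the exponential
series. No coupling has to be constructed, and the only probabilistic estimate
left is that a Poisson variable of mean $\lambda$ has variance $\lambda$.

\begin{remark}[Related inequalities]\label{credit}
Estimate \eqref{onejump} below is standard in compound Poisson approximation.
Lemmas \ref{key} and \ref{sums} are counterparts of a bound for sums of
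integer-valued variables, which Barbour and Xia \cite[Proposition 4.6]{BX}
obtained from the Mineka coupling and Mattner and Roos
\cite[Corollary 1.6]{MR} sharpened. A splitting of the same type as
\eqref{split} is used for exchangeable pairs by R\"ollin and Ross
\cite[Theorem 3.6]{RR}. We do not rely on any of these results.
\end{remark}

Section \ref{section2} contains the complete proof of Theorem \ref{th1}. The
Appendix, which is not needed for that proof, extends \eqref{bound} to
non-semisimple eigenvalues and degenerate noise. The estimates via the symbol
in \cite[Theorems 1.7 and 3.1]{SW2} are a separate matter and are not treated
here.

\section{Proof of the Main Theorem}\label{section2}

For a finite measure $M$ on $\R^n$, which may charge the origin, let
$$
    \CP(M):=e^{-M(\R^n)}\sum_{k=0}^\infty\frac{M^{*k}}{k!}
$$
be the compound Poisson law with intensity $M$. Multiplying the series gives
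$\CP(M+M')=\CP(M)*\CP(M')$. We will also use that convolution with a
probability measure does not increase $\|\cdot\|_{\var}$.

\begin{proof}[Proof of Theorem \ref{th1}]
By the Jordan normal form, $e^{sA}$ is bounded for $s\ge0$. Hence $K<\infty$.
Fix $t>0$ and $x,y\in\R^n$, and put $v:=e^{tA}(x-y)$.

\medskip\noindent
\emph{Step 1}. By the L\'evy-It\^o decomposition \cite[Theorem 19.2]{SA}, $Z$
is the sum of a compound Poisson process with L\'evy measure $\nu_\varepsilon$
and an independent L\'evy process. The jump times and sizes $(s,z)$ of the
former, for $s\le t$, form a Poisson point process with finite intensity
$ds\,\nu_\varepsilon(dz)$, that is, a Poisson number of iid points. Each point
contributes $e^{(t-s)A}Bz$ to \eqref{ou}. Therefore
\begin{equation}\label{factor}
    P_t(x,\cdot)=\delta_{e^{tA}x}*\CP(M)*\rho,
\end{equation}
where $\rho$ is a probability measure not depending on $x$, and
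$$
    M(D):=\int_0^t\nu_\varepsilon(D_s)\,ds,\qquad
    D_s:=\{z\in\R^d: e^{(t-s)A}Bz\in D\}.
$$
Lemma \ref{key} below now yields
\begin{equation}\label{reduction}
    \|P_t(x,\cdot)-P_t(y,\cdot)\|_{\var}
    \le\|\delta_v*\CP(M)-\CP(M)\|_{\var}\le\frac{2}{\sqrt{J(M,v)}} .
\end{equation}

\medskip\noindent
\emph{Step 2}. Assume that $|x-y|\le\delta/K$ and set
$a_s:=\bar Be^{sA}(x-y)$. Then $|a_s|\le\delta$, and $e^{(t-s)A}Ba_s=v$ because
$B\bar B=\id$. For every Borel set $D\subset\R^n$ this gives
$(D^c-v)_s=(D_s)^c-a_s$, so that, by \eqref{overlap} and \eqref{cond},
$$
    M(D)+M(D^c-v)
    =\int_0^t\big[\nu_\varepsilon(D_s)
      +\nu_\varepsilon\big((D_s)^c-a_s\big)\big]\,ds
    \ge\gamma t .
$$
Thus $J(M,v)\ge\gamma t$, and \eqref{reduction} is at most $2/\sqrt{\gamma t}$.
For general $x,y$, cut the segment from $x$ to $y$ into at most
$1+K|x-y|/\delta$ pieces of length at most $\delta/K$, and apply the triangle
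inequality.
\end{proof}

It remains to prove the inequality used in \eqref{reduction}.

\begin{lemma}\label{key}
Let $M$ be a finite measure on $\R^n$, $\mu:=\CP(M)$ and $v\in\R^n$. Then
$$
    \|\delta_v*\mu-\mu\|_{\var}\le\frac{2}{\sqrt{J(M,v)}} .
$$
\end{lemma}

\begin{proof}
Let $m\le M$ be any measure, $\lambda$ its total mass, and $N$ a Poisson
variable with mean $\lambda$. Shifting the summation index, we see that
$$
    m*\CP(m)-\lambda\CP(m)
    =e^{-\lambda}\sum_{k=0}^\infty(k-\lambda)\frac{m^{*k}}{k!}.
$$
Convolve with $\CP(M-m)$. Since $m^{*k}$ has mass $\lambda^k$, we get
\begin{equation}\label{onejump}
    \|m*\mu-\lambda\mu\|_{\var}\le\Ee|N-\lambda|\le\sqrt\lambda .
\end{equation}
Now take $m:=M\wedge(\delta_v*M)$ and $m':=\delta_{-v}*m$. Both measures lie
below $M$ and have mass $\lambda=J(M,v)$, which we may assume to be positive.
As $\delta_v*m'=m$,
\begin{equation}\label{split}
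    \lambda(\delta_v*\mu-\mu)
    =\delta_v*(\lambda\mu-m'*\mu)+(m*\mu-\lambda\mu).
\end{equation}
By \eqref{onejump}, each of the two terms on the right has norm at most
$\sqrt\lambda$.
\end{proof}

\section{Appendix}\label{appendix}

\subsection{Jordan Blocks and Degenerate Noise}

For Ornstein-Uhlenbeck diffusions, Priola and Zabczyk \cite{PZ} obtained the
Liouville property without semisimplicity, and F.-Y.\ Wang
\cite[Remark 3.1(1)]{W} asked for an extension to jump processes. The next
theorem provides one. For L\'evy processes, the equivalence of (i) and (iii) is
\cite[Theorem 4.1]{SW1}. Singularity and absolute continuity always refer to
Lebesgue measure.

\begin{theorem}\label{th2}
If no eigenvalue of $A$ has positive real part, the following are equivalent:
\begin{itemize}
\item[(i)] $P_\tau(0,\cdot)$ is not singular for some $\tau>0$;
\item[(ii)] there is a constant $C$ such that \eqref{bound} holds for all
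$x,y\in\R^n$ and $t>0$;
\item[(iii)] the process \eqref{ou} has the coupling property.
\end{itemize}
They hold whenever $\Rank(B,AB,\ldots,A^{n-1}B)=n$ and $\nu$ is not singular.
\end{theorem}

By Lemma \ref{props}(b) below, \eqref{cond} holds for some
$\varepsilon,\delta>0$ exactly when $\nu$ is not singular. So Theorem \ref{th2}
covers the situation of Theorem \ref{th1}.

\begin{proof}[Proof of Theorem \ref{th2}]
\emph{Step 1}. Clearly (ii) implies (iii). If (i) fails, Lemma \ref{props}(b)
shows that almost every $x$ satisfies $J(P_k(0,\cdot),e^{kA}x)=0$ for all
integers $k\ge1$. For such $x$ we have
$\|P_k(x,\cdot)-P_k(0,\cdot)\|_{\var}=2$ for all $k$, and (iii) fails.

\medskip\noindent
\emph{Step 2}. Assume (i). By Lemma \ref{props}(b) there are $r,\beta>0$ with
$J(P_\tau(0,\cdot),u)\ge\beta$ for $|u|\le r$. Put $T:=e^{\tau A}$ and
$$
    W_k:=\int_{(k-1)\tau}^{k\tau}e^{(k\tau-s)A}B\,dZ_s,\qquad
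    Y_j:=\sum_{l=1}^nT^{-jl}W_{jl},\qquad j,k\ge1,
$$
where $jl$ is the product of $j$ and $l$. The $W_k$ are iid with law
$P_\tau(0,\cdot)$. Let $\mu_j$ be the law of $Y_j$.

The eigenvalues of $T^j$ lie in the closed unit disc. Hence its characteristic
polynomial $z^n-\sum_{l=1}^nc_{j,l}z^{n-l}$ has real coefficients with
$|c_{j,l}|\le\binom nl\le2^n$. By the Cayley-Hamilton theorem,
$h=\sum_{l=1}^nT^{-jl}(c_{j,l}h)$ for all $h\in\R^n$. Lemma \ref{props}(a)
therefore gives
\begin{equation}\label{block}
    J(\mu_j,h)\ge\prod_{l=1}^nJ\big(P_\tau(0,\cdot),c_{j,l}h\big)\ge\beta^n
    \qquad\text{for all } j\ge1,\ |h|\le2^{-n}r .
\end{equation}

\medskip\noindent
\emph{Step 3}. Let $t\ge n^2\tau$ and $q:=\lfloor t/(n^2\tau)\rfloor$, and let
$I$ be the set of the $q$ integers in $((n-1)q,nq]$. The products $jl$ with
$j\in I$, $1\le l\le n$ are at most $t/\tau$. They are distinct, since for
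$l<l'\le n$ and $j,j'\in I$
$$
    jl\le nql\le(n-1)q(l+1)<j'l' .
$$
Because $T^{-k}W_k=\int_{(k-1)\tau}^{k\tau}e^{-sA}B\,dZ_s$, it follows that
$$
    e^{-tA}X_t^x=x+\int_0^te^{-sA}B\,dZ_s=x+\sum_{j\in I}Y_j+R,
$$
where $R$ and the $Y_j$, $j\in I$, are independent and do not involve $x$. The
bijection $e^{-tA}$ preserves total variation distances. From \eqref{block} and
Lemma \ref{sums} we obtain
$$
    \|P_t(x,\cdot)-P_t(y,\cdot)\|_{\var}\le\frac{2}{\sqrt{q\beta^n}}
    \le\sqrt{\frac{8n^2\tau}{\beta^n\,t}},\qquad |x-y|\le2^{-n}r .
$$
For $t<n^2\tau$ the last expression exceeds $2$, so it is a valid bound for all
$t>0$. Cutting the segment from $x$ to $y$ as before proves (ii).

\medskip\noindent
\emph{Step 4}. For the final assertion we argue along the lines of \cite{PZ2}.
If $\xi^\top e^{sA}B=0$ for all $s\in(0,1)$, differentiation at $s=0$ gives
$\xi^\top A^kB=0$ for all $k\ge0$, and so $\xi=0$. Thus the ranges of these
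matrices $e^{sA}B$ span $\R^n$, and the linear map
$$
    L_{\mathbf s}(z_1,\ldots,z_n):=\sum_{i=1}^ne^{(1-s_i)A}Bz_i
$$
is onto for some $\mathbf s\in(0,1)^n$, hence for all $\mathbf s$ in a
non-empty open set. Choose $\varepsilon$ such that $\nu_\varepsilon$ is not
singular, and consider \eqref{factor}, which holds for arbitrary $A$ and $B$,
with $t=1$. Surjective linear maps preserve absolute continuity, so
$$
    M^{*n}=\int_{(0,1)^n}\nu_\varepsilon^{\otimes n}\circ L_{\mathbf s}^{-1}
    \,d\mathbf s
$$
dominates a non-zero absolutely continuous measure. The same is then true of
$P_1(0,\cdot)$, which dominates a positive multiple of $M^{*n}*\rho$. This
is (i).
\end{proof}

\subsection{Two Lemmas on the Overlap}

\begin{lemma}\label{props}
Let $\mu,\mu'$ be finite measures on $\R^k$ and let $L$ be a linear map.
\begin{itemize}
\item[(a)] $J(\mu*\mu',v+v')\ge J(\mu,v)J(\mu',v')$ and
$J(\mu\circ L^{-1},Lv)\ge J(\mu,v)$.
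\item[(b)] If $\mu$ is not singular, then $\inf_{|v|\le r}J(\mu,v)>0$ for some
$r>0$. If $\mu$ is singular, then $J(\mu,v)=0$ for almost all $v$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $m:=\mu\wedge(\delta_v*\mu)$ and $m':=\mu'\wedge(\delta_{v'}*\mu')$.
Then $m*m'$ lies below $\mu*\mu'$ and below its translate by $v+v'$. Likewise,
$m\circ L^{-1}$ lies below $\mu\circ L^{-1}$ and below its translate by $Lv$.

(b) If $\mu(dz)\ge p(z)\,dz$ with $p\ge0$ and $\int p\,dz>0$, then
$J(\mu,v)\ge\int p(z)\wedge p(z-v)\,dz$. This tends to $\int p\,dz$ as
$v\to0$, since translation is continuous in $L^1$. If $\mu$ is carried by a
Lebesgue null set $E$, then \eqref{overlap} with $D=E^c$ gives
$J(\mu,v)\le\mu(E-v)$, and $\int\mu(E-v)\,dv=0$ by Fubini's theorem.
\end{proof}

The argument for Lemma \ref{key} also works for a fixed number of summands.

\begin{lemma}\label{sums}
Let $Y_1,\ldots,Y_q$ be independent random vectors with laws
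$\mu_1,\ldots,\mu_q$, and let $\mu$ be the law of their sum $S$. If
$\lambda:=\sum_jJ(\mu_j,v)>0$, then
$\|\delta_v*\mu-\mu\|_{\var}\le2/\sqrt\lambda$.
\end{lemma}

\begin{proof}
The measures $m_j:=\mu_j\wedge(\delta_v*\mu_j)$ and $m_j':=\delta_{-v}*m_j$
have densities $g_j$ and $g_j'$ with respect to $\mu_j$, with values in
$[0,1]$. Hence $G:=\sum_jg_j(Y_j)$ and $G':=\sum_jg_j'(Y_j)$ have mean
$\lambda$ and variance at most $\lambda$. Let $f$ be a Borel function with
$|f|\le1$. Integrating over $Y_j$ first and using $\delta_v*m_j'=m_j$, we find
$\Ee[f(S+v)g_j'(Y_j)]=\Ee[f(S)g_j(Y_j)]$. Summing over $j$ gives
\[
    \lambda\,\Ee\big[f(S+v)-f(S)\big]
    =\Ee\big[f(S+v)(\lambda-G')\big]+\Ee\big[f(S)(G-\lambda)\big]
    \le2\sqrt\lambda . \qedhere
\]
\end{proof}

\end{document}
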